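\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IX}{\mathbb{X}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IAA}{\mathscr{A}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\dg}{\mathrm{deg}}

\begin{document}

\title[A short proof of the Feynman formula on graphs]{A short proof of the Feynman path integral formula on infinite weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the path integral formula of G\"uneysu and Keller for the unitary group $\exp(-itL_{v,\theta})$ of a magnetic Schr\"odinger operator on a weighted graph. Their hypothesis on the graph forces the adjacency operator to be bounded, even when the degree is not, and the formula is then a Dyson series read term by term. The proof uses no finite subgraphs, no Mosco convergence and no Feynman--Kac formula. It also shows that the assumptions on the potentials can be dropped.
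\end{abstract}
\maketitle

\section{Introduction}

In $\IR^d$, Feynman's sum over paths is not an integral against a measure, not even for the free Laplacian \cite{RS2}. On a weighted graph the situation is better. G\"uneysu and Keller \cite{GK} have written the unitary group of a magnetic Schr\"odinger operator as an absolutely convergent expectation over the jump process of the graph, allowing the graph to be locally infinite and the process to explode. \emph{The purpose of this note is to show that their formula, in its full generality, is a norm convergent Dyson series, whose $n$-th term is the contribution of the paths with $n$ jumps.}\vspace{2mm}

Let $(X,b,m)$ be a weighted graph with degree function $\dg$. An electric potential $v$ and a magnetic potential $\theta$ determine a form $Q^{(c)}_{v,\theta}$ on the finitely supported functions. Theorem 4.1 of \cite{GK} assumes that $Q^{(c)}_{v,\theta}$ and $Q^{(c)}_{-\dg,0}$ are bounded from below and closable, and concludes that the operator $L_{v,\theta}$ given by the first form satisfies
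$$
\exp(-itL_{v,\theta})(x,y)=\frac{1}{m(y)}\,\IE_x\Big[1_{\{\IX_t=y,\,N_t<\infty\}}\,i^{N_t}\exp(\IAA_t(v,\theta|\IX))\Big].
$$
Here $\IX$ is the Markov process of the graph Laplacian, $N_t$ counts its jumps, and
\begin{equation}\label{action}
\IAA_t(v,\theta|\IX):=i\int_0^t\theta(d\IX_s)-i\int_0^t(v+\dg)(\IX_s)\,ds+\int_0^t\dg(\IX_s)\,ds.
\end{equation}
Our proof rests on two observations.
\begin{itemize}
\item A lower bound for $Q^{(c)}_{-\dg,0}$ is an \emph{upper} bound for the adjacency matrix. As this matrix has nonnegative entries, it must be bounded. So $L_{v,\theta}$ is a bounded perturbation of multiplication by $v+\dg$.
\item The last term in \eqref{action} cancels the exponential factors in the law of the holding times. What remains is a sum over walks and a Lebesgue integral over ordered jump times, and this is the Dyson series of that perturbation.
\end{itemize}

The proof in \cite{GK} is the only one we know of in this generality. It treats finite subgraphs first, by computing a generator from short time estimates for the process. It then exhausts the graph, which requires the Mosco convergence of the restricted forms from \cite{GKS}, a theorem that carries this convergence over to unitary groups, and the Feynman--Kac formula of \cite{GKS} for the potential $-\dg$. None of these steps occurs below, and no result of \cite{GK} or \cite{GKS} is used. Apart from basic Hilbert space theory, we quote only the Markov property of a continuous time Markov chain.

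The tools themselves are old. The perturbation series is that of Dyson and Phillips \cite{Ph}. Reading it as an integral over jump paths is an idea of Maslov and Chebotarev \cite{MC}, developed further by Kolokoltsov \cite{Ko}; these works are the closest to ours in method. On a lattice with constant jump rate and no magnetic field, the identity is known as Molchanov's formula, see \cite{Ca} and \cite[Proposition 5.14]{FIL}. Related representations appear in \cite{BPDJ} for finite fermion systems and in \cite[Section 2]{FH} for $\IZ^d$. The fact about nonnegative matrices used above is folklore. What this note adds is that the hypothesis of \cite{GK} already puts their whole theorem, unbounded degrees and explosion included, within reach of the classical method. As a byproduct, the formula and the Kato--Simon estimate of \cite{GK} hold for \emph{all} potentials, for example for a constant electric field on $\IZ^d$.

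\section{Graphs and operators}

\subsection{Weighted graphs}

We use the setting of \cite{GK}. A \emph{weighted graph} $(X,b,m)$ consists of a countable set $X$, a function $m:X\to(0,\infty)$, and a symmetric function $b:X\times X\to[0,\infty)$ with zero diagonal and finite row sums. Put
$$
a(x,y):=\frac{b(x,y)}{m(x)},\qquad \dg(x):=\sum_{y\in X}a(x,y).
$$
We work in the complex Hilbert space $\ell^2(X,m)$, and write $C_c(X)$ for the finitely supported functions and $1_y$ for the indicator function of $\{y\}$. The \emph{kernel} of a bounded operator $T$ is $T(x,y):=(T1_y)(x)/m(y)$, so that $Tf(x)=\sum_yT(x,y)f(y)m(y)$.

\subsection{Magnetic Schr\"odinger operators as bounded perturbations}

Fix an \emph{electric potential} $v:X\to\IR$ and a \emph{magnetic potential}, that is, an antisymmetric function $\theta:\{b>0\}\to\IR$, which we extend by zero to $X\times X$. Throughout,
$$
w:=v+\dg.
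$$
The same letter denotes the self-adjoint operator of multiplication by $w$. For $f,g\in C_c(X)$ let
$$
Q^{(c)}_{v,\theta}(f,g):=\frac12\sum_{x,y}b(x,y)\big(f(x)-e^{i\theta(x,y)}f(y)\big)\overline{\big(g(x)-e^{i\theta(x,y)}g(y)\big)}+\langle vf,g\rangle .
$$
Multiplying out, and using the symmetry of $b$ and the antisymmetry of $\theta$, we get
\begin{equation}\label{split}
Q^{(c)}_{v,\theta}(f,g)=\langle wf,g\rangle-\sum_{x,y}b(x,y)e^{i\theta(x,y)}f(y)\overline{g(x)}.
\end{equation}
Of the assumptions in \cite{GK} we keep only the following one: there is $C\geq0$ with
\begin{equation}\label{H}\tag{H}
Q^{(c)}_{-\dg,0}(f,f)\geq-C\|f\|^2\quad\text{for all }f\in C_c(X).
\end{equation}

\begin{lemma}\label{operator}
Assume \eqref{H}.

\emph{a)} The formula $A_\theta f(x):=\sum_ya(x,y)e^{i\theta(x,y)}f(y)$ defines a bounded self-adjoint operator in $\ell^2(X,m)$, and $\|A_\theta\|\leq C$.

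\emph{b)} The operator
$$
L_{v,\theta}:=w-A_\theta,\qquad\dom(L_{v,\theta}):=\dom(w),
$$
is self-adjoint. If $Q^{(c)}_{v,\theta}$ is bounded from below and closable, then $L_{v,\theta}$ is the operator associated with its closure, that is, the operator considered in \cite{GK}.
\end{lemma}

\begin{proof}
a) For real $f,g\in C_c(X)$ let $B(f,g):=\sum_{x,y}b(x,y)f(y)g(x)$, which equals $-Q^{(c)}_{-\dg,0}(f,g)$ by \eqref{split}. Since $b\geq0$, we have $|B(f,f)|\leq B(|f|,|f|)\leq C\|f\|^2$. Hence, if $\|f\|=\|g\|=1$,
$$
4B(f,g)=B(f+g,f+g)-B(f-g,f-g)\leq C\big(\|f+g\|^2+\|f-g\|^2\big)=4C.
$$
By scaling and monotone convergence,
$$
\sum_{x,y}b(x,y)|f(y)||g(x)|\leq C\|f\|\|g\|\quad\text{for all }f,g\in\ell^2(X,m).
$$
So the series $A_\theta f(x)$ converges absolutely and $\|A_\theta\|\leq C$. The operator is symmetric because the matrix $b(x,y)e^{i\theta(x,y)}$ is Hermitian.

b) By truncation, $C_c(X)$ is a core for $w$. By a), $L_{v,\theta}$ is therefore self-adjoint with core $C_c(X)$. Suppose that $Q^{(c)}_{v,\theta}$ has a semi-bounded closure $Q$, with operator $L'$, and let $f\in C_c(X)$. By \eqref{split}, $Q(f,g)=\langle L_{v,\theta}f,g\rangle$ for all $g\in C_c(X)$, and by continuity for all $g\in\dom(Q)$. Thus $f\in\dom(L')$ and $L'f=L_{v,\theta}f$. As $C_c(X)$ is a core, $L_{v,\theta}\subseteq L'$, and as both operators are self-adjoint, they are equal.
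\end{proof}

\section{Jump processes on weighted graphs}

Add a cemetery $\partial$ to $X$. Let $\Omega$ be the set of right-continuous paths from $[0,\infty)$ to the discrete space $X\cup\{\partial\}$ that stay at $\partial$ once they reach it. We give $\Omega$ the $\sigma$-algebra generated by the coordinate process $\IX$. Let $\tau_0:=0$, let $\tau_1,\tau_2,\dots$ be the successive jump times, and put
$$
Y_n:=\IX_{\tau_n}\ \text{ if }\tau_n<\infty,\qquad N_t:=\sup\{n:\tau_n\leq t\}.
$$
On $\{\IX_t\in X,\,N_t<\infty\}$ the path is a step function in $X$ up to time $t$. There we set
$$
\int_0^t\theta(d\IX_s):=\sum_{j=1}^{N_t}\theta(Y_{j-1},Y_j)
$$
and define $\IAA_t(v,\theta|\IX)$ by \eqref{action}. Values off this event will play no role.

The measure $\IP_x$ of \cite{GK} is the law of the Markov process, started at $x\in X$, of the Dirichlet form obtained by closing $Q^{(c)}_{0,0}$. As a probability measure on $\Omega$ it is uniquely determined by
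\begin{equation}\label{fdd}
\IP_x\{\IX_{t_0}=x_0,\dots,\IX_{t_l}=x_l\}=\prod_{j=1}^lp_{t_j-t_{j-1}}(x_{j-1},x_j)
\end{equation}
for $0=t_0<\dots<t_l$ and $x=x_0,x_1,\dots,x_l\in X$, where $p_t(x,y):=(e^{-tL_{0,0}}1_y)(x)$.

We shall compute with the law $\IP^{\min}_x$ of the \emph{minimal Markov chain} with rates $a$. Under $\IP^{\min}_x$, the sequence $(Y_n)$ is a Markov chain started at $x$, which moves from $y$ to $y'$ with probability $a(y,y')/\dg(y)$. Given this sequence, the holding times $\tau_{n+1}-\tau_n$ are independent and exponential with rates $\dg(Y_n)$. From time $\sup_n\tau_n$ on, the path is at $\partial$. (If $\dg(x)=0$, the path is constant.) In particular,
\begin{equation}\label{alive}
\{\IX_t\in X\}=\{N_t<\infty\}\quad\text{$\IP_x^{\min}$-almost surely.}
\end{equation}
This process is Markov \cite[Theorem 2.8.4]{No}: the measures $\IP_x^{\min}$ satisfy \eqref{fdd} with $p_t(x,y)$ replaced by $\IP^{\min}_x\{\IX_t=y\}$. The equality $\IP_x=\IP^{\min}_x$ is well known, but we do not assume it, since under \eqref{H} it follows from the same computation as the main theorem.

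For $t\geq0$ let $\Delta_n(t):=\{(t_1,\dots,t_n):0<t_1<\dots<t_n\leq t\}$, a set of volume $t^n/n!$. In sums over $\mathbf x=(x_1,\dots,x_n)\in X^n$ and integrals over $\mathbf t\in\Delta_n(t)$ we put $x_0:=x$, $t_0:=0$ and $t_{n+1}:=t$. For $n=0$, the sum and the integral are omitted.

\begin{lemma}\label{law}
Let $x,y\in X$ and $t\geq0$.

\emph{a)} For all $n\geq0$ and all measurable $F\geq0$ on $X^n\times\Delta_n(t)$,
\begin{multline*}
\IE^{\min}_x\Big[1_{\{N_t=n\}}\,e^{\int_0^t\dg(\IX_s)ds}\,F(Y_1,\dots,Y_n,\tau_1,\dots,\tau_n)\Big]\\
=\int_{\Delta_n(t)}\sum_{\mathbf x\in X^n}F(\mathbf x,\mathbf t)\prod_{j=1}^na(x_{j-1},x_j)\,d\mathbf t .
\end{multline*}
The same holds for complex $F$, provided both sides are finite for $|F|$.

\emph{b)} If \eqref{H} holds, then
$$
\IE^{\min}_x\Big[1_{\{\IX_t=y,\,N_t<\infty\}}\,e^{\int_0^t\dg(\IX_s)ds}\Big]=(e^{tA_0}1_y)(x)<\infty .
$$
\end{lemma}

\begin{proof}
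a) From $x_{j-1}$, the chain jumps to $x_j$ after a holding time in $ds$ with probability $a(x_{j-1},x_j)e^{-s\,\dg(x_{j-1})}ds$. It stays at $x_n$ for longer than $t-t_n$ with probability $e^{-(t-t_n)\dg(x_n)}$. So on the event $\{Y_1=x_1,\dots,Y_n=x_n,\,N_t=n\}$, the vector $(\tau_1,\dots,\tau_n)$ has the density
$$
\prod_{j=1}^na(x_{j-1},x_j)\cdot\exp\Big(-\sum_{j=0}^n(t_{j+1}-t_j)\,\dg(x_j)\Big),\qquad\mathbf t\in\Delta_n(t).
$$
The sum in the exponent is the value of $\int_0^t\dg(\IX_s)ds$ on the corresponding path, so the two exponentials cancel. The complex case follows by linearity.

b) For $F=1_y(x_n)$, the right-hand side in a) is $t^n(A_0^n1_y)(x)/n!$. Sum over $n$.
\end{proof}

\section{The path integral formula}

\subsection{Statement}

By Lemma \ref{operator} b), the following result contains Theorem 4.1 of \cite{GK}.

\begin{thm}[Feynman path integral formula]\label{main}
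Assume that $Q^{(c)}_{-\dg,0}$ is bounded from below, and let $v$ and $\theta$ be arbitrary electric and magnetic potentials. Then for all $t\geq0$ and $x,y\in X$,
\begin{equation}\label{feynman}
\exp(-itL_{v,\theta})(x,y)=\frac{1}{m(y)}\,\IE_x\Big[1_{\{\IX_t=y,\,N_t<\infty\}}\,i^{N_t}\exp(\IAA_t(v,\theta|\IX))\Big],
\end{equation}
and the expectation converges absolutely.
\end{thm}

\begin{remark}
1. The sign in \eqref{H} matters: an adjacency matrix that is bounded from \emph{below} need not be bounded \cite[Theorem 1.1]{Go}.

2. Condition \eqref{H} allows unbounded degrees and explosion. Take the path graph on $\{0,1,2,\dots\}$ with $m(n)=(n!)^4$ and $b(n,n+1)=\sqrt{m(n)m(n+1)}$. By the Cauchy--Schwarz inequality, \eqref{H} holds with $C=2$. Here $a(n,n+1)=(n+1)^2$ and $a(n,n-1)=n^{-2}$. So with positive probability the chain only moves to the right, and its mean holding times are then summable.
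\end{remark}

The Kato--Simon estimate of \cite{GK} extends to all potentials as well.

\begin{coro}\label{KS}
In the situation of Theorem \ref{main},
$$
|\exp(-itL_{v,\theta})(x,y)|\leq\exp(-tL_{-\dg,0})(x,y).
$$
\end{coro}

\subsection{Expansion in the number of jumps}

We treat the unitary group and the semigroup together. The latter serves only to identify $\IP_x$ with $\IP^{\min}_x$.

\begin{prop}\label{expansion}
Assume \eqref{H}. Let $z=i$, or let $z=1$ and $w\geq0$. Put
$$
Z_t:=z^{N_t}\exp\Big(i\int_0^t\theta(d\IX_s)-z\int_0^tw(\IX_s)\,ds+\int_0^t\dg(\IX_s)\,ds\Big).
$$
Then for all $t\geq0$ and $x,y\in X$, with an absolutely convergent expectation,
$$
(e^{-ztL_{v,\theta}}1_y)(x)=\IE^{\min}_x\big[1_{\{\IX_t=y,\,N_t<\infty\}}Z_t\big].
$$
\end{prop}

\begin{proof}
Let $S(t):=e^{-ztw}$ and $T(t):=e^{-ztL_{v,\theta}}$. By Lemma \ref{operator} and the spectral theorem, $\|S(t)\|\leq1$ and $\|T(t)\|\leq e^{Ct}$. The generators have the same domain, which contains $1_y$, so $s\mapsto S(s)T(t-s)1_y$ has the continuous derivative $-zS(s)A_\theta T(t-s)1_y$. Hence
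$$
T(t)1_y=S(t)1_y+z\int_0^tS(s)A_\theta T(t-s)1_y\,ds .
$$
We iterate this identity. After $k$ steps the remainder is an integral over $\Delta_k(t)$, of norm at most $e^{Ct}(Ct)^k\|1_y\|/k!$, which tends to $0$. This gives the Dyson series
\begin{equation}\label{dyson}
T(t)1_y=\sum_{n=0}^\infty z^n\int_{\Delta_n(t)}S(t_1-t_0)A_\theta S(t_2-t_1)\cdots A_\theta S(t_{n+1}-t_n)1_y\,d\mathbf t
\end{equation}
in $\ell^2(X,m)$. Evaluation at $x$ is continuous on this space. Writing out the matrix products, we see that the $n$-th term of \eqref{dyson}, evaluated at $x$, is the right-hand side of Lemma \ref{law} a) for
$$
F(\mathbf x,\mathbf t)=1_y(x_n)\,z^n\exp\Big(i\sum_{j=1}^n\theta(x_{j-1},x_j)-z\sum_{j=0}^n(t_{j+1}-t_j)\,w(x_j)\Big).
$$
Since $|F|\leq1_y(x_n)$, that lemma applies, and the term equals $\IE^{\min}_x[1_{\{\IX_t=y,\,N_t=n\}}Z_t]$. Finally, $|Z_t|\leq e^{\int_0^t\dg(\IX_s)ds}$. So Lemma \ref{law} b) gives the absolute convergence and allows us to sum over $n$ inside the expectation.
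\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{KS}}

\begin{proof}[Proof of Theorem \ref{main}]
First apply Proposition \ref{expansion} with $z=1$ and with both potentials equal to zero. Then $w=\dg$ and $Z_t=1$, so by \eqref{alive} we get $p_t(x,y)=\IP^{\min}_x\{\IX_t=y\}$. Thus $\IP_x^{\min}$ satisfies \eqref{fdd}, and $\IP^{\min}_x=\IP_x$.

Now apply the proposition with $z=i$ and the given potentials. Then $Z_t=i^{N_t}\exp(\IAA_t(v,\theta|\IX))$, and division by $m(y)$ gives \eqref{feynman}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{KS}]
Take absolute values in \eqref{feynman}, and use Lemma \ref{law} b) together with $L_{-\dg,0}=-A_0$.
\end{proof}

\end{document}
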